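\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\KMS}{\mathscr{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Alternating quotients of Kac--Moody--Steinberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every odd prime $p$, each Kac--Moody--Steinberg triangle group of hyperbolic
type over $\Fp$ maps onto $\Alt(n)$ for all sufficiently large $n$. Caprace, Conder, Kaluba and
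Witzel asked whether infinitely many degrees occur, and Caprace and Kassabov confirmed this for
$p\geq5$ with an exponentially sparse set of degrees. For $p\geq 7$ our result gives an explicit
hyperbolic Kazhdan group, with three generators and ten relations, that maps onto all but finitely
many alternating groups. The proof realizes every large integer as the length of an orbit of three
polynomial shears.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Kac--Moody--Steinberg group, alternating quotient, hyperbolic group,
property (T).

\noindent\textbf{2020 Math Subj. Class:} 20F67, 20D06, 22D55.

\section{Introduction}
In~\cite{CCKW}, Caprace, Conder, Kaluba and Witzel gave very short presentations of hyperbolic
groups with Kazhdan's property (T). Among their examples are the hyperbolic Kac--Moody--Steinberg
groups over $\Fp$, with $p$ an odd prime, and they asked whether each of these has infinitely many
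alternating quotients~\cite[Question 1.6]{CCKW}. Caprace and Kassabov~\cite{CK} showed that this is
so when $p\geq5$, by exhibiting quotients of degree $(p^{3k}-p^3)/k$ for every prime $k\geq3$.
These degrees grow exponentially, and the rigidity of Kazhdan groups might suggest that only thin
sets of degrees are possible. We prove that all but finitely many degrees occur, for every odd
prime. Thus these groups have the property that Higman conjectured, and Everitt~\cite{Ev} proved,
for Fuchsian groups.

Write $[u,v]=u^{-1}v^{-1}uv$ and $[u,v,w]=[[u,v],w]$, and so on. To an ordered pair $(u,v)$ we
attach three sets of relators:
\begin{align*}
\text{type 2:}&\quad [u,v];\\
\text{type 3:}&\quad [u,v,u],\ [u,v,v];\\
\text{type 4:}&\quad [u,v,u],\ [u,v,v,u],\ [u,v,v,v].
\end{align*}
Together with $u^p$ and $v^p$, they present the Sylow $p$-subgroups of
$\SL_2(p)\times\SL_2(p)$, $\SL_3(p)$ and $\Sp_4(p)$, respectively. A {\em Kac--Moody--Steinberg
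group}, or {\em KMS group}, over $\Fp$ is presented by generators $a,b,c$, the relators
$a^p,b^p,c^p$, and one of these sets for each pair of generators (taken in either order). It has
{\em hyperbolic type} if the reciprocals of the three types have sum less than $1$; that is, if no
pair has type 2 and some pair has type 4. The basic example, denoted $\KMS_{HC_2^{(1)}}(p)$
in~\cite{CCKW}, is
\begin{align*}
\KMS(p)=\la a,b,c\mid{} & a^p,\ b^p,\ c^p,\ [a,b,a],\ [a,b,b],\ [b,c,b],\ [b,c,c],\\
 & [a,c,a],\ [a,c,c,a],\ [a,c,c,c]\ra.
\end{align*}

\begin{theorem}
\label{thm:main}
For every odd prime $p$ there is an integer $n_0(p)$ such that $\KMS(p)$ maps onto $\Alt(n)$ for
all $n\geq n_0(p)$.
\end{theorem}

The type 3 relators on a pair imply the type 4 relators on that pair in either order. Hence every
KMS group of hyperbolic type over $\Fp$ maps onto $\KMS(p)$, and we obtain the following answer to
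the question above.

\begin{corollary}
\label{coro:kms}
Let $p$ be an odd prime. Every KMS group of hyperbolic type over $\Fp$ maps onto all but finitely
many alternating groups.
\end{corollary}

By~\cite[Theorem 1.3]{CCKW}, the group $\KMS(p)$ is infinite and hyperbolic for all odd $p$, and it
has property (T) when $p\geq7$. The finite quotients of a Kazhdan group yield
expanders~\cite[Theorem 6.1.8]{BHV}, so there is a second consequence.

\begin{corollary}
\label{coro:T}
For $p\geq7$, the group $\KMS(p)$ is a hyperbolic Kazhdan group that maps onto $\Alt(n)$ for all
$n\geq n_0(p)$. The resulting Cayley graphs of these alternating groups, each on three generators
of order $p$, form a family of expanders.
\end{corollary}

The question of whether a Kazhdan group can map onto all, or even infinitely many, alternating
groups is an old one; see the introduction to~\cite{BK}. The examples in~\cite{BK,CK} reach sparse
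sets of degrees. All degrees were reached by Kassabov~\cite{Ka} for expanders, and by Ershov,
Jaikin-Zapirain and Kassabov~\cite{EJK} for the weaker property $(\tau)$.

Our quotients come from the following permutations. Let $V$ be a finite vector space over $\Fp$,
and let $f\colon V\to V$ be a polynomial map of degree at most 2. Define $G_f$ to be the group of
permutations of $V^3$ generated by
\begin{align*}
\alpha&\colon(x,y,z)\mapsto(x+y,y,z),\\
\beta&\colon(x,y,z)\mapsto(x,y+z,z),\\
\gamma&\colon(x,y,z)\mapsto(x,y,z+f(x)).
\end{align*}
It is a quotient of $\KMS(p)$ (Lemma~\ref{lem:relations}), so Theorem~\ref{thm:main} follows from
the next result.

\begin{theorem}
\label{thm:orbit}
Let $p$ be an odd prime. For every sufficiently large $n$ there are $V$ and $f$ such that $G_f$ has
an orbit of length $n$ on which it induces $\Alt(n)$.
\end{theorem}

When $V$ is a field and $f(x)=x^2$, this is the action used by Caprace and Kassabov. Bartholdi and
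Kassabov~\cite{BK} replaced the field by an algebra with several multilinear operations, and used
commutators to produce a transvection from each term of the algebra. We use both ideas. The
algebras in~\cite{BK} have no proper nonzero subalgebras, so the action is transitive away from the
origin. We instead choose $f$ so that $G_f$ preserves many affine subspaces of $V^3$, whose sizes
add up to a prescribed number, and we show that $G_f$ is alternating on what remains. The shear
$\gamma$ is a product of commuting shears, one for each coordinate, and the main task is to recover
enough individual shears from this one generator.

The map $f$ is defined in Section~\ref{sec:shears}. Section~\ref{sec:small} determines the points
to be discarded, and Section~\ref{sec:large} shows that the others form one orbit with alternating
action. In Section~\ref{sec:degrees} we adjust the parameters so that this orbit has length $n$.
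The argument is elementary and does not use the classification of finite simple groups.

\section{Quadratic shears}
\label{sec:shears}
Permutations are composed from right to left. For a map $A\colon V^2\to V$, let $X[A(y,z)]$ be the
permutation of $V^3$ that adds $A(y,z)$ to $x$, and define $Y[A(x,z)]$ and $Z[A(x,y)]$ similarly.
Thus $\alpha=X[y]$, $\beta=Y[z]$ and $\gamma=Z[f(x)]$. We have $X[A]X[A']=X[A+A']$ and, for any map
$P\colon V\to V$,
\begin{equation}
\label{eq:sub}
\big[\,X[A(y,z)],\,Y[P(z)]\,\big]=X[A(y+P(z),z)-A(y,z)].
\end{equation}
The same identity holds with the roles of $x,y,z$ permuted in any way. In particular, $G_f$
contains $X[z]$ and $Y[f(x)]$. The quadratic part of $f$ gives $V$ a symmetric bilinear product
\[
\xi*\eta=f(\xi+\eta)-f(\xi)-f(\eta)+f(0).
\]
The following observation is made in~\cite{CK} for $f(x)=x^2$.

\begin{lemma}
\label{lem:relations}
The assignment $(a,b,c)\mapsto(\gamma,\beta,\alpha)$ defines an epimorphism $\KMS(p)\to G_f$.
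\end{lemma}

\begin{proof}
Each shear has order dividing $p$. The shear $[\alpha,\beta]=X[z]$ commutes with $\alpha$ and
$\beta$, while $[\beta,\gamma]=Y[f(x)]$ commutes with $\beta$ and $\gamma$. Finally,
$[\gamma,\alpha]=Z[f(x+y)-f(x)]$ commutes with $\gamma$, and $[\gamma,\alpha,\alpha]=Z[y*y]$
commutes with $\gamma$ and $\alpha$.
\end{proof}

\noindent{\bf The map \boldmath$f$.}~
Fix a nonsquare $\nu\in\Fp$. The construction depends on three pieces of data:
\begin{itemize}
\item positive integers $r$ and $m$ with $r\equiv-1$ and $m\equiv0\pmod{p-1}$;
\item a partition of $\{1,\ldots,m\}$ into intervals, called {\em blocks};
\item {\em digits} $\lambda_1,\ldots,\lambda_m\in\{0,\ldots,r\}$.
\end{itemize}
Put $\ell=r+3m$. Let $V$ have dimension $2\ell+3$, with coordinates
\[
g,\ d,\ h,\quad e_1,\ldots,e_\ell,\quad u_1,\ldots,u_\ell.
\]
We regard a coordinate $o$ as a linear form on $V$, write $\hat o$ for the corresponding basis
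vector, and put $f_o=o\circ f$. The $u_i$ have second names, given by
\[
(u_1,\ldots,u_\ell)=(s_1,\ldots,s_r,\ w_1,t_1,v_1,\ \ldots,\ w_m,t_m,v_m).
\]
With the conventions $s_0=v_0=e_{\ell+1}=0$, define
\[
\phi_i=\begin{cases}
(s_j-1)(s_j-s_{j-1}) & \text{if } u_i=s_j,\\
(1-v_{k-1})w_k & \text{if } u_i=w_k,\\
t_k-1 & \text{if } u_i=t_k,\\
v_k(v_k-s_{\lambda_k}) & \text{if } u_i=v_k.
\end{cases}
\]

Next, list the coordinates other than $d,t_1,\ldots,t_m$ as
\[
(o_1,\ldots,o_N)=(g,\ s_1,\ldots,s_r,\ w_1,v_1,\ldots,w_m,v_m,\ e_1,\ldots,e_\ell,\ h).
\]
Note that $N=2r+5m+2$ is divisible by $p-1$. For $i\geq2$ put $o_i^-=o_{i-1}$. Put $t_k^-=t_{k'}$,
where $k'$ is the cyclic predecessor of $k$ in its block. Now define $f$ by
\begin{gather*}
f_g=d,\qquad f_d=g^2-\nu h^2,\qquad f_h=e_1+h+gh^-,\qquad f_{e_i}=\phi_i+ge_i^-,\\
f_{u_i}=\begin{cases}
u_ie_{i+1}+gu_i^- & \text{if } u_i\in\{t_1,\ldots,t_m\},\\
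e_{i+1}+gu_i^- & \text{otherwise}.
\end{cases}
\end{gather*}
The terms not involving $g$ govern the small orbits, and the multiples of $g$ make the action on
the large orbit alternating. From now on we write $G=G_f$.

Finally, with $J$ running over the blocks, set
\begin{equation}
\label{eq:weights}
\begin{aligned}
\omega_0&=p^{18m+6r+9}\prod_{J}\big(1-p^{-3|J|}\big),\\
\omega_k&=p^{18(m-k)-3}\prod_{\min J>k}\big(1-p^{-3|J|}\big)\qquad(1\leq k<m),\\
\omega_m&=1.
\end{aligned}
\end{equation}
The next two sections prove the following.

\begin{theorem}[Orbit Formula]
\label{thm:formula}
The group $G$ has an orbit $\Omega$ of length
\[
\omega_0-(r+1)-\sum_{k=1}^m\lambda_k\omega_k,
\]
and it induces $\Alt(\Omega)$ on this orbit.
\end{theorem}

\section{The small orbits}
\label{sec:small}
Let $O$ be an orbit of $G$ on $V^3$. Say that a coordinate $o$ is {\em frozen} on $O$ if $o(x)$
takes fewer than $p$ values as $(x,y,z)$ runs through $O$.

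\begin{lemma}
\label{lem:frozen}
If $o$ is frozen on $O$, then $o(x)$ is constant and $o(y)=o(z)=f_o(x)=0$ throughout $O$.
\end{lemma}

\begin{proof}
If $o(y)\neq0$ at some point of $O$, then the powers of $\alpha$ give $o(x)$ every value. So
$o(y)=0$ on $O$. Invariance under $\beta$ gives $o(z)=0$, and then invariance under $\gamma$ gives
$f_o(x)=0$. No generator now changes $o(x)$.
\end{proof}

Let $\bar s=(\bar s_1,\ldots,\bar s_r)$ be a nondecreasing string of zeros and ones, and put
$\bar s_0=0$. There are $r+1$ such strings, and exactly $\lambda$ of them satisfy
$\bar s_\lambda=1$. We define two kinds of subsets of $V^3$, which we call {\em traps}.

The trap $T(\bar s)$ consists of the single triple $(x,0,0)$ in which $x$ has coordinates
$s_j=\bar s_j$ and $t_1=\cdots=t_m=1$, all others being zero.

The trap $T(\bar s,k)$ is defined when $1\leq k\leq m$ and $\bar s_{\lambda_k}=1$. Put
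\[
I_k=\{g,d,h\}\cup\{u_i: i\leq r+3k\}\cup\{e_i: i\leq\min(r+3k+1,\ell)\}.
\]
A triple $(x,y,z)$ lies in $T(\bar s,k)$ if every coordinate in $I_k$ vanishes on $x$, $y$ and $z$,
with the exceptions
\[
s_j(x)=\bar s_j\quad(1\leq j\leq r),\qquad t_1(x)=\cdots=t_k(x)=1,\qquad v_k(x)=1.
\]
Distinct traps are disjoint, since the string $\bar s$ and the first $k$ with $v_k(x)=1$, if there
is one, can be read from any of their points.

\begin{lemma}
\label{lem:traps}
Each trap is $G$-invariant. An orbit lies in a trap if and only if $g(y)=0$ at all of its points.
\end{lemma}

\begin{proof}
The shears $\alpha$ and $\beta$ clearly preserve each trap. For $\gamma$ and $T(\bar s,k)$ we need
$f_o(x)=0$ for all $o\in I_k$. The multiples of $g$ vanish. Apart from these, the only such
component that involves a coordinate outside $I_k$ is the one containing $(1-v_k)w_{k+1}$, and this
vanishes because $v_k(x)=1$. The others vanish by direct substitution, as do all components of $f$
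on $T(\bar s)$. Also $g(y)=0$ on every trap.

Conversely, suppose that $g(y)=0$ on the orbit $O$. Then $g(x)$ is constant, so $g$ is frozen. We
apply Lemma~\ref{lem:frozen} repeatedly, evaluating all coordinates at $x$. From $f_g=0$ we get
$d=0$, so $d$ is frozen. Then $f_d=0$ gives $g=h=0$, as $\nu$ is a nonsquare. Hence $h$ is frozen,
and $f_h=0$ gives $e_1=0$.

Suppose inductively that $u_1,\ldots,u_{i-1}$ are frozen and that $e_1=\cdots=e_i=0$ on $O$. Then
$f_{e_i}=0$ gives $\phi_i=0$. If $u_i=w_{k+1}$ and $v_k=1$, we stop. Otherwise $\phi_i=0$ is a
nontrivial equation of degree at most 2 for $u_i$, so $u_i$ is frozen because $p\geq3$. Then
$f_{u_i}=0$ gives $e_{i+1}=0$; here we use that $u_i=1$ when $u_i$ is one of the $t_k$.

The equations met along the way say that the $s_j$ form a nondecreasing string $\bar s$ of zeros
and ones, and that $w_k=0$, $t_k=1$ and $v_k\in\{0,\bar s_{\lambda_k}\}$. If we meet an index $k$
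with $v_k=1$, then $O\subseteq T(\bar s,k)$. If not, then $O=T(\bar s)$.
\end{proof}

Call a triple {\em full} if, for every block $J$, some $t_k$ with $k\in J$ is nonzero on one of
$x,y,z$. Let $\Omega$ be the set of full triples that lie in no trap.

\begin{proposition}
\label{prop:count}
The set $\Omega$ is $G$-invariant, each of its orbits contains a triple with $g(y)\neq0$, and
$|\Omega|=\omega_0-(r+1)-\sum_{k=1}^m\lambda_k\omega_k$.
\end{proposition}

\begin{proof}
If the coordinates $t_k$ with $k\in J$ all vanish on $x$, then they all vanish on $f(x)$. So the
set of full triples is invariant, and the first two assertions follow from Lemma~\ref{lem:traps}.

Since $\dim V=6m+2r+3$, there are $\omega_0$ full triples. The $r+1$ traps $T(\bar s)$ and the
$\lambda_m$ traps $T(\bar s,m)$ are single full triples. For $k<m$ there are $\lambda_k$ traps
$T(\bar s,k)$, and each leaves $6(m-k)-1$ coordinates free on each of $x,y,z$. In such a trap,
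fullness is a restriction only for the blocks with $\min J>k$. The trap therefore contains
$\omega_k$ full triples.
\end{proof}

\section{The large orbit}
\label{sec:large}
Write $V=W\oplus U$, where $W=\la\hat o_1,\ldots,\hat o_N\ra$ and
$U=\la\hat d,\hat t_1,\ldots,\hat t_m\ra$. We denote the components of $\xi\in V$ by $\xi_W$ and
$\xi_U$, and the $W$-component of $f$ by $f_W$. Put $V_i=\la\hat o_i,\ldots,\hat o_N\ra\oplus U$.
Let $\epsilon_1=2$, and let $\epsilon_i=1$ for $i>1$.

\begin{lemma}
\label{lem:product}
\leavevmode
\begin{enumerate}
\item[(a)] If $1\leq i<N$, $\xi\in V$ and $\eta\in V_i$, then $\xi*\eta\in V_{i+1}$ and
$o_{i+1}(\xi*\eta)=\epsilon_i\,g(\xi)\,o_i(\eta)$.
\item[(b)] If $\xi,\eta\in V_N$, then $\xi*\eta=-2\nu\,h(\xi)h(\eta)\,\hat d$.
\item[(c)] We have $\hat g*\hat g=2\hat o_2+2\hat d$, and $\hat g*\hat o_i=\hat o_{i+1}$ for
$2\leq i<N$.
\item[(d)] The maps $x\mapsto f_W(x+\xi)$, for $\xi\in W$, separate the points of $V$.
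\end{enumerate}
\end{lemma}

\begin{proof}
The component $f_{o_1}$ is linear. The quadratic monomials of $f_{o_{i+1}}$ are $go_i$ and possibly
some monomials in $o_2,\ldots,o_{i-1}$. Indeed, the latter come from the $\phi_j$, so they involve
only coordinates named $s$, $w$ or $v$; and the only one in $f_{e_1}$ is $s_1^2$. This gives (a).
The only quadratic monomial of $f$ with both factors among $h,d,t_1,\ldots,t_m$ is $h^2$, which
gives (b). Part (c) is read off from the monomials $go_i$.

For (d), suppose that all these maps agree at $x$ and $x'$. Taking $\xi=0$ and $\xi=\hat g$ shows
that $(x-x')*\hat g\in U$. Its $o_{i+1}$-coordinate is $\epsilon_io_i(x-x')$, so $x-x'\in V_N$. The
coordinates $h,d,t_1,\ldots,t_m$ occur in $f_W$ only as linear terms, one in each of $m+2$
different components. Hence $f_W(x)=f_W(x')$ forces $x=x'$.
\end{proof}

Let $W^*=\{\eta\in W: g(\eta)\neq0\}$, and let $\chi=g^{p-1}$ be the indicator function of
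$g\neq0$ on $V$. The next lemma supplies the shears we need. Its use of commutators to evaluate
formulas follows~\cite{BK}, and is also familiar from~\cite{BC}.

\begin{lemma}
\label{lem:gates}
Let $\psi\colon W\to\Fp$ vanish outside $W^*$, and let $\xi\in W$. Then $G$ contains
$X[\psi(y_W)\xi]$, $Z[\psi(y_W)\xi]$ and $Y[\psi(z_W)\xi]$.
\end{lemma}

\begin{proof}
We find the first two shears in $G_0=\la X[y],X[z],Z[f(x)]\ra$. Interchanging $y$ and $z$ turns
$G_0$ into $\la X[z],X[y],Y[f(x)]\ra\leq G$, so the third then follows.

Consider the following two $\Fp$-spaces of maps $V\to V$:
\[
\mathcal E=\{P: X[P(y)]\in G_0\},\qquad \mathcal F=\{P: Z[P(y)]\in G_0\}.
\]
We have $\id\in\mathcal E$. Applying~\eqref{eq:sub} to $X[z]$ and $Z[P(y)]$ shows that
$\mathcal F\subseteq\mathcal E$. For $P\in\mathcal E$, it also gives
\begin{equation}
\label{eq:diff}
Z[f(x+P(y))-f(x)]\in G_0.
\end{equation}
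Taking a second difference, we see that $P*P'\in\mathcal F$ whenever $P,P'\in\mathcal E$, the
product being formed pointwise. Let $\Psi$ be the space of functions $\psi\colon V\to\Fp$ such that
$\chi\psi=\psi$ and $\psi\hat d\in\mathcal F$.

{\em Step 1: $\chi\in\Psi$.} Put $P_1=\id$ and $P_{i+1}=\id*P_i$. By Lemma~\ref{lem:product}(a),
the map $P_N$ takes values in $V_N$, and $h\circ P_N=2g^N=2\chi$. By Lemma~\ref{lem:product}(b),
$P_N*P_N=-8\nu\chi\hat d$, and this lies in $\mathcal F$.

{\em Step 2: if $\psi\in\Psi$, then $\psi\xi\in\mathcal F$ for all $\xi\in W$.} The coordinate $d$
occurs in $f$ only as $f_g=d$. So~\eqref{eq:diff} with $P=\psi\hat d$ gives
$\psi\hat g\in\mathcal F$. In particular $\chi\hat g\in\mathcal F$. Multiplying repeatedly by
$\chi\hat g$ and using Lemma~\ref{lem:product}(c), we obtain $\psi\hat o_i\in\mathcal F$ for every
$i$.

{\em Step 3: $\Psi$ is closed under multiplication.} This holds because
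$\psi\hat h*\psi'\hat h=-2\nu\psi\psi'\hat d$.

{\em Step 4: $\chi o_i\in\Psi$ for $1\leq i\leq N$.} Assume this for all smaller indices. By
Step~2, the map $P=\id-\sum_{j<i}\chi o_j\hat o_j$ lies in $\mathcal E$. Moreover $\chi P$ takes
values in $V_i$, and $o_i\circ(\chi P)=\chi o_i$. Multiply $P$ by $\chi\hat g$ a total of $N-i$
times, and then once by $\chi\hat h$. The result lies in $\mathcal F$. As $\chi^2=\chi$, it is
unchanged if $P$ is replaced by $\chi P$. By Lemma~\ref{lem:product}(a) and (b), it is therefore a
nonzero scalar multiple of $\chi o_i\hat d$.

Thus $\Psi$ contains the product of $\chi$ with any polynomial in $o_1,\ldots,o_N$. Every function
on $W$ is given by a polynomial, so the lemma follows from Step~2.
\end{proof}

We use two classical facts about permutations. If the supports of $\sigma$ and $\sigma'$ have
exactly one common point $q$, then $[\sigma,\sigma']$ is a 3-cycle on $q$, $\sigma^{-1}q$ and
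$\sigma'^{-1}q$. Also, a set of 3-cycles whose supports form a connected hypergraph on a set
$\Sigma$ generates $\Alt(\Sigma)$.

Write each triple as a pair $(q,\theta)$, where
\[
q=(y_W,z_W)\in W^2,\qquad \theta=(x,y_U,z_U)\in\Pi:=V\times U\times U.
\]
Let $\Delta$ be the set of $q\in W^2$ having at least one entry in $W^*$. The sets
$\Delta\times\{\theta\}$ will be called {\em fibres}.

\begin{lemma}
\label{lem:fibres}
For each $\theta\in\Pi$, the group $G$ contains every even permutation of $V^3$ supported on the
fibre $\Delta\times\{\theta\}$.
\end{lemma}

\begin{proof}
For $\sigma\in\Alt(\Delta)$ and $S\subseteq\Pi$, let $\sigma_S$ act as $\sigma$ on each fibre with
$\theta\in S$ and fix all other points. Call $S$ {\em good} if $\sigma_S\in G$ for all
$\sigma\in\Alt(\Delta)$. We must show that singletons are good.

First, $\Pi$ is good. Let $\eta,\zeta\in W^*$, let $\delta_\eta$ and $\delta_\zeta$ be their
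indicator functions on $W$, and let $\xi,\xi'\in W$ be nonzero. The shears
$Z[\delta_\eta(y_W)\xi]$ and $Y[\delta_\zeta(z_W)\xi']$ lie in $G$ and act on $q$ alone. Their
supports in $W^2$ meet only in $(\eta,\zeta)$, so their commutator acts on $q$ as a 3-cycle on
$(\eta,\zeta)$, $(\eta,\zeta-\xi)$ and $(\eta-\xi',\zeta)$. These 3-cycles connect $\Delta$, so they
generate $\Alt(\Delta)$.

It follows that $\{\sigma:\sigma_S\in G\}$ is normal in the simple group $\Alt(\Delta)$. Hence $S$
is good as soon as $\sigma_S\in G$ for one $\sigma\neq1$. Since
$[\sigma_S,\sigma'_{S'}]=[\sigma,\sigma']_{S\cap S'}$, an intersection of good sets is good.

Next, for $\xi\in W$ the set $S=\{\theta: f_W(x)=\xi\}$ is good. Choose distinct
$\eta_1,\ldots,\eta_5\in W^*$. Let $\sigma$ be a 3-cycle on $(\eta_1,0)$, $(\eta_2,0)$,
$(\eta_3,0)$, and let $\sigma'$ be a 3-cycle on $(\eta_1,\xi)$, $(\eta_4,0)$, $(\eta_5,0)$. The
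shear $\gamma$ adds $f_W(x)$ to $z_W$, and changes $\theta$ in a way that is independent of $q$ and
fixes $x$. So $\gamma\sigma_\Pi\gamma^{-1}$ acts on each fibre as a 3-cycle on the points
$(\eta_j,f_W(x))$ with $j\leq3$. Its commutator with $\sigma'_\Pi$ is therefore $\sigma''_S$ for
some 3-cycle $\sigma''$.

Good sets can also be transported. Suppose that $\rho\in G$, that $\Sigma\subset\Delta$ has three
points, and that $\rho(q,\theta)=(q,\bar\rho\theta)$ for all $q\in\Sigma$ and $\theta\in\Pi$, where
$\bar\rho$ is a permutation of $\Pi$. If $\sigma$ is a 3-cycle on $\Sigma$, then
$\rho\sigma_S\rho^{-1}=\sigma_{\bar\rho S}$. So $\bar\rho$ takes good sets to good sets. Fix
$\eta\in W^*$, and apply this in the following three cases, in each of which $\bar\rho$ changes only
$x$:
\[
\begin{array}{lll}
\rho=X[\chi(y)\xi]\ \ (\xi\in W), & \Sigma\subset\{\eta\}\times W, & x\mapsto x+\xi;\\[2pt]
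\rho=X[y], & \Sigma\subset\{\eta\}\times W, & x\mapsto x+\eta+y_U;\\[2pt]
\rho=X[z], & \Sigma\subset W\times\{\eta\}, & x\mapsto x+\eta+z_U.
\end{array}
\]
By the first case, the level sets of each map $x\mapsto f_W(x+\xi)$ are good. By
Lemma~\ref{lem:product}(d), so are the level sets of $x$. By the other two cases, so are the level
sets of $x-y_U$ and of $x-z_U$. Every singleton is an intersection of three such sets.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:formula}.}~
Join two triples if they are both moved by some 3-cycle in $G$, and call the resulting connected
components {\em classes}. The group $G$ permutes the classes and contains the alternating group of
each. By Lemma~\ref{lem:fibres}, each fibre lies in a class.

For $\tau\in U^3$, let $F(\tau)$ be the set of triples with $(x_U,y_U,z_U)=\tau$ and
$(y_W,z_W)\in\Delta$. This is a union of fibres, one for each value of $x_W$. For $\eta\in W^*$ and
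$\xi\in W$, the shear $X[\delta_\eta(y_W)\xi]$ fixes some points of any given fibre, and so
stabilizes its class. It carries other points of that fibre into the fibre obtained by adding $\xi$
to $x_W$. Hence $F(\tau)$ lies in a single class.

Put $\xi_0=\hat t_1+\cdots+\hat t_m$ and $\tau_0=(\xi_0,0,0)$, and let $C$ be the class containing
$F(\tau_0)$. Since $f(\xi_0)=0$, the point $(\xi_0,\hat g,0)$ of $F(\tau_0)$ is fixed by $\beta$
and $\gamma$, while $\alpha$ maps it into $F(\tau_0)$. Thus $G$ stabilizes $C$. So $C$ is an orbit
on which $G$ induces at least $\Alt(C)$, and it induces exactly $\Alt(C)$ because its generators
have odd order. The point just used is full and lies in no trap, so $C\subseteq\Omega$.

By Proposition~\ref{prop:count}, it remains to prove that $F(\tau)\subseteq C$ for every full
$\tau\in U^3$. Let $\Theta$ be the set of those $\tau\in U^3$ for which $F(\tau)$ meets $C$, and
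hence lies in $C$. Let $H$ be the group of all permutations of $U^3$ that preserve $\Theta$; we use
the notation for shears on $U^3$ as well.

Let $D_k$ be the coordinate projection of $U$ onto $\la\hat t_k\ra$. Let $R$ be the endomorphism of
$U$ with $t_k\circ R=t_k^-$ and $d\circ R=0$. Consider points of $F(\tau)$ with
$(y_W,z_W)=(\hat g,0)$. Applying $\alpha$ and $\beta$ to them shows that $X[y]$ and $Y[z]$ lie in
$H$, and hence so does $X[z]$. Applying $\gamma$, with $x_W$ equal in turn to $\hat h$, to
$\hat e_{i+1}$ where $u_i=t_k$, and to $\hat g$, shows that $H$ contains
\[
Z[-\nu\hat d\,],\qquad Z[D_kx],\qquad Z[Rx+\hat d\,].
\]
By~\eqref{eq:sub}, $H$ contains the translations by $\hat d$ of each of $x$, $y$ and $z$. It also
contains $Z[Mx]$ for $M\in\{R,D_1,\ldots,D_m\}$. Taking commutators with $X[y]$, $Y[z]$ and $X[z]$,
we find in $H$ all six shears
\[
Z[Mx],\quad Z[My],\quad Y[Mx],\quad X[My],\quad X[Mz],\quad Y[Mz].
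\]
By~\eqref{eq:sub} again, the endomorphisms $M$ for which these six shears lie in $H$ are closed
under sums and products. Now $R,D_1,\ldots,D_m$ generate the algebra of all matrices on
$\la\hat t_1,\ldots,\hat t_m\ra$ that are block diagonal with respect to our blocks. Therefore $H$
contains $\prod_J\SL_{3|J|}(p)$, each factor acting on the values of the $t_k$ with $k\in J$.
Together with the translations, this group is transitive on the full triples in $U^3$. As
$\tau_0\in\Theta$, the proof is complete.
$\Box$

\section{The degrees}
\label{sec:degrees}
The digits allow us to reach every integer in a short interval below $\omega_0$. The blocks allow
us to move $\omega_0$ in steps so small that these intervals overlap.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:orbit}.}~
Put $r=p^{19}-2$, so that $r\equiv-1\pmod{p-1}$ and $r\geq p^{18}$. Put $B=2r+11$ and
$\varepsilon=p^{-3B}$. For any $m$ and any partition into blocks, \eqref{eq:weights} gives
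\[
\omega_1\geq p^{-6r-30}\omega_0\geq2\varepsilon\omega_0,\qquad
\omega_k\leq p^{18}\omega_{k+1}\quad(1\leq k<m),\qquad \omega_m=1.
\]
Dividing successively by $\omega_1,\ldots,\omega_m$, we can write every integer between $0$ and
$\omega_1$ as $\sum_k\lambda_k\omega_k$ with $0\leq\lambda_k\leq r$. By
Theorem~\ref{thm:formula}, it suffices to choose $m$ and the blocks so that
\begin{equation}
\label{eq:window}
(1-2\varepsilon)\omega_0\leq n+r+1\leq\omega_0.
\end{equation}

Choose an integer $K$ with $(1-\varepsilon)^K\leq\frac12p^{-18(p-1)}$. Call $m$ {\em admissible} if
it is a multiple of $p-1$ and $m\geq(K+1)B$. For such an $m$ and $0\leq j\leq K$, take $j$ blocks
of size $B$ and one of size $m-jB\geq B$. The corresponding value of $\omega_0$ is
\[
\omega(m,j)=p^{18m+6r+9}(1-\varepsilon)^j\big(1-p^{-3(m-jB)}\big).
\]
The last factor lies between $1-\varepsilon$ and $1$. Hence
\[
\omega(m,j+1)\geq(1-\varepsilon)^2\omega(m,j)\geq(1-2\varepsilon)\omega(m,j)\qquad(0\leq j<K).
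\]
Moreover, if $m-p+1$ is also admissible, then $\omega(m,K)\leq\omega(m-p+1,0)$ by the choice of
$K$.

Given $n$, take the least admissible $m$ with $n+r+1\leq\omega(m,0)$. If $n$ is large enough, then
$m-p+1$ is admissible, so $\omega(m,K)<n+r+1$. Hence there is some $j<K$ with
\[
\omega(m,j+1)<n+r+1\leq\omega(m,j),
\]
and this choice of $m$ and $j$ satisfies~\eqref{eq:window}.
$\Box$
\medskip

With Lemma~\ref{lem:relations}, this proves Theorem~\ref{thm:main} and its corollaries.

\section{Final thoughts}
The proof is constructive, but the threshold it provides is enormous: $\log\log n_0(p)$ has order
$p^{19}\log p$. We have made no attempt to lower it, and we do not know the true order of magnitude.

Question 1.6 of~\cite{CCKW} has a second part, on quotients of Lie type, which we have not
addressed. Results on such quotients can be found in~\cite{Co}.

The shortest presentation in~\cite[Theorem 1.3]{CCKW} belongs to an extension of a KMS group by an
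automorphism of order 3, namely
\[
\widetilde{\KMS}_{HBC_2^{(3)}}(p)=\la t,a,b\mid t^3,\ a^p,\ tat^{-1}b^{-1},\ [a,b,a],\ [a,b,b,a],\
[a,b,b,b]\ra.
\]
Caprace and Kassabov~\cite{CK} show that it has infinitely many alternating quotients when
$p\geq23$ and $p\not\equiv1\pmod 7$. Corollary~\ref{coro:kms} applies to its KMS subgroup of index
3. Our traps, however, treat $x$ differently from $y$ and $z$, so the construction has no symmetry
of order 3 to offer. We expect that this obstacle is only technical.

\begin{conjecture}
For every odd prime $p$, the group $\widetilde{\KMS}_{HBC_2^{(3)}}(p)$ maps onto all but finitely
many alternating groups.
\end{conjecture}

\end{document}
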